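\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\title{Nerves of Connected Covers and Large Complete Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\maketitle

\begin{abstract}
Holmsen, Kim and Lee conjectured that if the nerve of a connected
cover in a graph $G$ has nonzero homology in dimension $d$, then $G$
has a $K_{d+2}$ minor. They proved this for $d\leq 3$. For every $d$
we find a complete minor of order at least $d/(36\log_2^3(2w+2))$,
where $w$ is the treewidth of $G$. There is no restriction on the
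size of the graph or of the cover.

The proof rests on the nonvanishing of a Van Kampen obstruction on
pairs of disjoint intersections. This also shows that the parameter
$\sigma(G)$ of van der Holst and Pendavingh exceeds $d$, and gives the
conjecture for all linklessly embeddable graphs. The conjecture in
full remains open.
\end{abstract}

\section{Introduction}\label{secIntro}
The nerve theorem recovers the topology of a space from a cover whose
nonempty intersections are contractible. If the space is a graph and
the intersections are only connected, then the nerve can have homology
in high dimensions. One expects complete minors to be the only reason
for this.

A \emph{connected cover} in a finite graph $G$ is a finite family
$\mathcal F$ of nonempty vertex sets such that every nonempty
intersection of one or more members induces a connected subgraph. Its
\emph{nerve} $N(\mathcal F)$ is the simplicial complex of subfamilies
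with a common vertex. Homology is taken over $\Z_2$ throughout.
Holmsen, Kim and Lee \cite{HKL} define the \emph{homological
dimension} $\gamma(G)$ as the largest $d$ such that
$\tilde H_d(N(\mathcal F))\neq 0$ for some connected cover
$\mathcal F$ in $G$. Let $h(G)$ be the largest order of a complete
minor of $G$. Deleting one vertex at a time from $K_{d+2}$ gives a
cover whose nerve is a $d$-sphere, and it follows that
$\gamma(G)\geq h(G)-2$.

\begin{conj}[\cite{HKL}]\label{conjHKL}
For every $d\geq 1$, if $\gamma(G)\geq d$ then $h(G)\geq d+2$.
\end{conj}

In \cite{HKL} this is proved for $d\leq 3$, by means of Wagner's
structure theorem, and for complete multipartite graphs. It is also
shown there that $\gamma$ is minor monotone and does not increase
under clique sums. Hence $\gamma(G)\leq\tw(G)-1$ for graphs with an
edge, where $\tw$ denotes treewidth. I know of no published result
that produces large complete minors when $d$ is large. Our main
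theorem does so, unless the treewidth is exponential in a power of
$d$. Here and below $\log$ is to base $2$.

\begin{thm}\label{thmMain}
For every graph $G$,
$$\gamma(G)\leq 36\,h(G)\,\log^3(2\tw(G)+2).$$
\end{thm}

Thus $\gamma(G)\geq d$ forces a complete minor of order
$\Omega(d/\log^3d)$ if the treewidth is polynomial in $d$, and of
order $\Omega(d^{1-3\varepsilon})$ if it is at most
$2^{d^{\varepsilon}}$. It suffices to control the treewidth of the
deep intersections of the cover:

\begin{cor}\label{corMain}
Let $\mathcal F$ be a connected cover in an arbitrary graph $G$, with
$\tilde H_d(N(\mathcal F))\neq0$.
\begin{enumerate}
\item[(a)] If every intersection of $j\geq1$ members of $\mathcal F$
has treewidth at most $w$, then $d\leq j+36\,h(G)\log^3(2w+2)$.
\item[(b)] If some planar graph on $p$ vertices is not a minor of $G$,
then $d=O(h(G)\log^3p)$. In particular $d=O(p\log^3p)$.
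\end{enumerate}
\end{cor}

In case (b) the earlier bound $\tw(G)-1$ gives only a polynomial in
$p$, whose degree comes from the grid theorem.

The authors of \cite{HKL} suggest that $\gamma$ is closely related to
other minor monotone parameters. The first step in the proof of
Theorem \ref{thmMain} gives such a relation, with the parameter
$\sigma$ of van der Holst and Pendavingh \cite{HP}. Its definition is
recalled in Section \ref{secDisjoint}.

\begin{thm}\label{thmSigma}
For every $d\geq1$, if $\gamma(G)\geq d$ then $\sigma(G)\geq d+1$.
\end{thm}

This is sharp, as $\sigma(K_{d+2})=d+1$. By \cite{HP}, planar graphs
satisfy $\sigma\leq3$ and linklessly embeddable graphs satisfy
$\sigma\leq4$. So Theorem \ref{thmSigma} contains the bound
$\gamma\leq2$ for planar graphs, which is the main technical result of
\cite{HKL}. Together with the known cases $d\leq3$ it yields:

\begin{cor}
Every linklessly embeddable graph $G$ has $\gamma(G)\leq3$, and
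satisfies Conjecture \ref{conjHKL} for all $d$. $\square$
\end{cor}

\noindent\textbf{Remarks}: (1) These results fall short of Conjecture
\ref{conjHKL}. I was not able to remove the dependence on the
treewidth from Theorem \ref{thmMain}, nor to settle the case $d=4$ for
all graphs.

(2) Three lemmas follow earlier ideas, and are proved here in the form
we need. Lemma \ref{lemCover} is the disambiguation argument of Alon,
Hanneke, Holzman and Moran \cite{AHHM}. Lemma \ref{lemRadon} is the
bound on Radon numbers of Duchet and Meyniel \cite{DM}. To the best of
my recollection, a Morse index estimate like that of Lemma
\ref{lemMorse} appears in the work of Frick et al.\ \cite{FHMNV} on
triangulations of projective spaces.

Section \ref{secBackground} collects the topological tools. In Section
\ref{secDisjoint} we turn homology of the nerve into a nonzero
obstruction class, and prove Theorem \ref{thmSigma}. Section
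\ref{secShatter} bounds such classes in subcomplexes of the
cross-polytope. Section \ref{secProof} applies this bound in the bags
of a tree decomposition, proving Theorem \ref{thmMain} and Corollary
\ref{corMain}. Section \ref{secVersus} returns to the exact
conjecture.

\section{Topological background}\label{secBackground}
Let $X$ be a metrizable space with a free involution, and let
$u\in H^1(X/\Z_2)$ be the class of the double cover. The
\emph{height} $\hgt(X)$ is the largest $k$ with $u^k\neq0$, and
$\hgt(\emptyset)=-1$. When $X$ is the deleted product of a cell
complex, $u^k$ is the mod $2$ Van Kampen obstruction to embedding the
complex in $\mathbb R^k$ \cite{Wu}. We use three standard properties.

\begin{itemize}
\item[(H1)] If there is an equivariant map $X\to X'$ then
$\hgt(X)\leq\hgt(X')$.
\item[(H2)] If $X/\Z_2$ is homotopy equivalent to a cell complex of
dimension at most $k$ then $\hgt(X)\leq k$.
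\item[(H3)] If $X$ is the union of invariant open sets
$U_1,\dots,U_r$ then $\hgt(X)+1\leq\sum_i(\hgt(U_i)+1)$. If they are
pairwise disjoint then $\hgt(X)=\max_i\hgt(U_i)$.
\end{itemize}

For an involution which need not be free, write
$\HH^*(X)=H^*(X\times_{\Z_2}S^\infty)$, and similarly for pairs. These
groups are modules over $\HH^*(\mathrm{point})=\Z_2[u]$. If the action
is free then $\HH^*(X)=H^*(X/\Z_2)$, and the two meanings of $u$
agree. If it is trivial then $\HH^*(X)=H^*(X)[u]$. For an invariant
subcomplex $A$ we have the exact Gysin sequence
\begin{equation}\label{eqGysin}
\HH^k(X,A)\stackrel{u}{\longrightarrow}\HH^{k+1}(X,A)
\longrightarrow H^{k+1}(X,A).
\end{equation}

Let $K$ be a finite complex, let $\Z_2$ exchange the factors of
$K\times K$, and let $\Delta\cong K$ be the diagonal. The module
$\HH^*(K\times K)$ is generated by transfers, which vanish on
$\Delta$, and by Steenrod's external squares. This gives the following
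classical description.

\begin{thm}[see \cite{SE}, Chapter VII, and \cite{AM}, Chapter IV]
\label{thmSteenrod}
The image of the restriction $\HH^*(K\times K)\to\HH^*(\Delta)=H^*(K)[u]$
is generated over $\Z_2[u]$ by the classes
$$\mathrm{St}(x)=\sum_{i=0}^{j}u^{j-i}\,\mathrm{Sq}^ix,
\qquad x\in H^j(K),\ j\geq0 .$$
\end{thm}

For a finite poset $P$ let $|P|$ denote its order complex. The two
projections identify $|P\times P|$ with $|P|\times|P|$. We use the
nerve theorem, the order homotopy lemma and the carrier lemma, all of
which can be found in \cite{Bj}. The last one is needed in the
following form.

\begin{lem}\label{lemCarrier}
Suppose that $Y_F\subseteq Y$ is contractible for every $F\in P$, and
that $Y_F\subseteq Y_{F'}$ whenever $F\leq F'$. Then there is a
continuous map $\phi:|P|\to Y$ with $\phi(|P_{\leq F}|)\subseteq Y_F$
for all $F$.
\end{lem}

\section{Pairs of disjoint flats}\label{secDisjoint}
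Let $\mathcal F$ be a finite family of nonempty sets. A \emph{flat} is
a nonempty intersection of one or more members. Let $P$ be the poset
of flats, ordered by inclusion. The cones $|P_{\leq F}|$ with
$F\in\mathcal F$ cover $|P|$, and their nonempty intersections are
cones. Hence $|P|$ is homotopy equivalent to $N(\mathcal F)$. Put
$$D=\{(F,F')\in P\times P:\ F\cap F'=\emptyset\}.$$
Exchanging the coordinates is a free involution on $|D|$.

\begin{thm}\label{thmHeight}
If $d\geq1$ and $H_d(N(\mathcal F))\neq0$ then $\hgt(|D|)\geq d$.
\end{thm}
\emph{Proof}: Let $K=|P|$, $Q=K\times K$ and
$E=(P\times P)\setminus D$. The map
$$r(F,F')=(F\cap F',F\cap F')$$
is an order preserving retraction of $E$ onto the diagonal of
$P\times P$, and $r(e)\leq e$ for all $e\in E$. So the equivariant
inclusion $\Delta\subseteq|E|$ is a homotopy equivalence, and induces
an isomorphism on $\HH^*$.

The invariant open sets $U_D=Q\setminus|E|$ and $U_E=Q\setminus|D|$
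cover $Q$. As $|D|$ and $|E|$ are induced subcomplexes on
complementary vertex sets, they are deformation retracts of $U_D$ and
$U_E$ respectively. In particular
$\HH^*(Q,U_E)\cong\HH^*(Q,\Delta)$.

Assume that $u^d=0$ on $|D|$. Then $u^d\in\HH^d(Q)$ lifts to
$\HH^d(Q,U_D)$. Multiplication by $u^d$ on $\HH^*(Q,U_E)$ therefore
factors through $\HH^*(Q,U_D\cup U_E)=0$. Thus
\begin{equation}\label{eqKill}
u^d\cdot\HH^*(Q,\Delta)=0 .
\end{equation}

Choose $0\neq f\in H^d(K)$, regard it as an element of
$\HH^d(\Delta)$, and let
$\delta:\HH^*(\Delta)\to\HH^{*+1}(Q,\Delta)$ be the connecting map.
If the action is forgotten then $\Delta$ is a retract of $Q$, so the
image of $\delta f$ in $H^{d+1}(Q,\Delta)$ is zero. By
(\ref{eqGysin}), $\delta f=ug$ for some $g$. By (\ref{eqKill}),
$$\delta(u^{d-1}f)=u^dg=0 .$$
Hence $u^{d-1}f$ is the restriction of a class in $\HH^{2d-1}(Q)$.
The operation $\mathrm{St}$ is additive and doubles degrees, so
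Theorem \ref{thmSteenrod} gives
$$u^{d-1}f=\sum_{j=0}^{d-1}u^{2d-1-2j}\,\mathrm{St}(x_j),
\qquad x_j\in H^j(K).$$
The left side is nonzero, so there is a least $j$ with $x_j\neq0$. The
component of the right side in $H^j(K)[u]$ is $u^{2d-1-j}x_j\neq0$.
The left side has no such component, because $j<d$. This is a
contradiction. $\square$

\medskip
We recall the definition of $\sigma$ from \cite{HP}; see also
\cite{KT}. A \emph{closure} of $G$ is a regular cell complex
$\mathcal C$ with $1$-skeleton $G$ such that, for every connected
vertex set $U$, the induced subcomplex $\mathcal C[U]$ has trivial
homotopy groups. A general position map $\mathcal C\to\mathbb R^k$ is
\emph{even} if the images of any two disjoint cells whose dimensions
add up to $k$ meet in an even number of points. The parameter
$\sigma(G)$ is the least $k$ for which the closures of $G$ admit even
maps to $\mathbb R^k$. The intersection numbers form a cocycle
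representing $u^k$ on the deleted product of $\mathcal C$. So an even
map forces this deleted product to have height less than $k$.

\medskip\noindent
\emph{Proof of Theorem \ref{thmSigma}}: We may take $d=\gamma(G)$. Let
$\mathcal F$ be a connected cover with $H_d(N(\mathcal F))\neq0$, and
let $\mathcal C$ be a closure of $G$. Every flat $F$ is connected, so
$\mathcal C[F]$ is contractible. Lemma \ref{lemCarrier} gives
$\phi:|P|\to\mathcal C$ with
$\phi(|P_{\leq F}|)\subseteq\mathcal C[F]$. A simplex of $|D|$ with
largest element $(F,F')$ is sent by $\phi\times\phi$ into
$\mathcal C[F]\times\mathcal C[F']$, and these two subcomplexes are
disjoint. Thus $|D|$ maps equivariantly to the deleted product of
$\mathcal C$. By Theorem \ref{thmHeight} and (H1) the latter has
height at least $d$, so $\sigma(G)>d$. $\square$

\section{Complexes with no large shattered set}\label{secShatter}
Let $R=\{1,\dots,n\}$, $n\geq1$. The boundary $\Diamond_R$ of the
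cross-polytope has vertices $i^+,i^-$ for $i\in R$. Its faces are the
sets $A^+\cup B^-$ with $A,B\subseteq R$ disjoint, and its facets are
identified with the sign vectors $\epsilon\in\{\pm1\}^R$. A subcomplex
$L$ is \emph{symmetric} if it is invariant under the change of all
signs. It \emph{shatters} $S\subseteq R$ if
$A^+\cup(S\setminus A)^-\in L$ for every $A\subseteq S$.

\begin{prop}\label{propLocal}
Let $v\geq1$. If a symmetric subcomplex $L\subseteq\Diamond_R$
shatters no set of more than $v$ elements, then
$\hgt(|L|)\leq9v\log^3(2n)$.
\end{prop}

We first cover $L$ by few facets of $\Diamond_R$, and then bound the
height in terms of their number.

\begin{lem}\label{lemCover}
A complex $L$ as in Proposition \ref{propLocal} is contained in the
union of at most $(n+1)^{v\log(n+1)}$ facets of $\Diamond_R$.
\end{lem}
\emph{Proof}: For a face $\rho\in L$, let $s(\rho)$ be the number of
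sets shattered by its link in $L$. The empty set is one of them, so
$s(\rho)\geq1$. For $\rho\notin L$ put $s(\rho)=0$. By assumption
$s(\emptyset)\leq(n+1)^v$. If neither $i^+$ nor $i^-$ is in $\rho$,
then
$$s(\rho)\geq s(\rho\cup\{i^+\})+s(\rho\cup\{i^-\}).$$
Indeed, a set $S$ counted by either term on the right avoids $i$ and
is counted on the left. If it is counted by both terms, then
$S\cup\{i\}$ is counted on the left as well. So we can fix a sign
$e(\rho,i)$ with
$$s(\rho\cup\{i^{-e(\rho,i)}\})\leq s(\rho)/2 .$$

Each $J\subseteq R$ determines a sign vector $\epsilon^J$ as follows.
Start with $\rho=\emptyset$ and run through $i=1,\dots,n$. If
$i\notin J$, put $\epsilon^J_i=e(\rho,i)$. If $i\in J$, put
$\epsilon^J_i=-e(\rho,i)$ and add the vertex $i^{-e(\rho,i)}$ to
$\rho$.

Given $\alpha\in L$, run this procedure, placing $i$ in $J$ exactly
when $i^{-e(\rho,i)}\in\alpha$. Then $\alpha$ is a face of the facet
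$\epsilon^J$, and $\rho\subseteq\alpha$ at all times. At the end
$1\leq s(\rho)\leq2^{-|J|}(n+1)^v$, so $|J|\leq v\log(n+1)$. There are
at most $(n+1)^{v\log(n+1)}$ such sets $J$. $\square$

\begin{lem}\label{lemMorse}
Let $\mathcal E=-\mathcal E$ be a set of $M\geq2$ facets of
$\Diamond_R$, and let $L$ be a symmetric subcomplex of their union.
Then $\hgt(|L|)\leq9\ln M\,\ln(2n)$.
\end{lem}
\emph{Proof}: Let $\Pi$ be the simplex of probability vectors
$p=(p_k)$ on the $2n$ vertices of $\Diamond_R$. It contains $|L|$, and
the change of signs acts on it. For a sign vector $\epsilon$ define
the linear form $\epsilon(p)=\sum_i\epsilon_i(p_{i^+}-p_{i^-})$. Put
$$m=\ln M,\qquad a=\frac{m}{\ln(2n)},\qquad b=3m,\qquad
q=\frac{b^2}{a}=9\ln M\,\ln(2n),$$
and consider the continuous invariant function
$$\Psi(p)=a\sum_kp_k\ln p_k-
\ln\sum_{\epsilon\in\mathcal E}\exp(b\,\epsilon(p)).$$
Its first term lies in $[-m,0]$. At a fixed point of the involution
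all $\epsilon(p)$ vanish, so $\Psi\geq-2m$ there. At a point of $|L|$
some $\epsilon\in\mathcal E$ has $\epsilon(p)=1$, so $\Psi\leq-3m$
there.

Shrinking $|L|$ slightly towards the barycenter of $\Pi$ gives an
equivariant copy $L'$ in the interior of $\Pi$, on which
$\Psi<-5m/2$. Choose $\eta>0$ so small that
$$\Phi(p)=\Psi(p)-\eta\sum_k\ln p_k$$
is still less than $-5m/2$ on $L'$. The function $\Phi$ is smooth and
invariant in the interior of $\Pi$, satisfies $\Phi\geq\Psi$, and
tends to infinity at the boundary. Take a regular value
$c\in(-5m/2,-2m)$ and let $W=\{\Phi\leq c\}$. This is a compact
manifold with boundary. It contains $L'$, and the involution acts
freely on it.

We estimate the Hessian of $\Phi$ at any $p\in W$. Let $\nu$ be the
probability distribution on $\mathcal E$ proportional to
$\exp(b\,\epsilon(p))$. The second derivative in direction $\xi$ is
$$\sum_k\Big(\frac a{p_k}+\frac{\eta}{p_k^2}\Big)\xi_k^2
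-b^2\,\mathrm{Var}_{\nu}\big(\epsilon(\xi)\big).$$
Substitute $\xi_k=\sqrt{p_k}\,y_k$. Then
$\epsilon(\xi)=\langle z_\epsilon,y\rangle$, where $z_\epsilon$ has
coordinates $\pm\sqrt{p_k}$ and so is a unit vector. The second
derivative is therefore at least
$$a\|y\|^2-b^2\sum_{\epsilon}\nu(\epsilon)\langle z_\epsilon,y\rangle^2 .$$
The subtracted form is positive semidefinite with trace $b^2$, so at
most $b^2/a=q$ of its eigenvalues are $\geq a$. Hence the Hessian is
positive definite on a subspace of codimension at most $q$. The same
holds for its restriction to the tangent space of $\Pi$.

Since $W$ is compact, this property persists under $C^2$-small
perturbations. Perturb the function induced on $W/\Z_2$, away from the
boundary, to a Morse function. All its critical points have index at
most $q$. So $W/\Z_2$ is homotopy equivalent to a cell complex of
dimension at most $q$ (\cite{Mi}, Theorem 3.5). By (H1) and (H2),
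$\hgt(|L|)\leq\hgt(W)\leq q$. $\square$

\medskip\noindent
\emph{Proof of Proposition \ref{propLocal}}: Let
$\ell=\log(2n)\geq1$. Take the facets from Lemma \ref{lemCover}
together with their negatives. Their number $M$ satisfies
$\log M\leq1+v\ell^2\leq2v\ell^2$. Lemma \ref{lemMorse} gives
$\hgt(|L|)\leq18(\ln2)^2v\ell^3\leq9v\ell^3$. $\square$

\section{A proof of Theorem \ref{thmMain}}\label{secProof}
Let $\mathcal F$ be a connected cover in $G=(V,E(G))$ with
$H_d(N(\mathcal F))\neq0$, where we may assume $d\geq1$. The nerve is
the disjoint union of the nerves in the components of $G$. So we may
assume that $G$ is connected. It has more than one vertex, and hence
$h=h(G)\geq2$.

For $\emptyset\neq A\subseteq V$ let $\cl(A)$ be the intersection of
all members of $\mathcal F$ containing $A$, or $V$ if there are none.
Put $\cl(\emptyset)=\emptyset$. This operator is monotone, and every
nonempty intersection of sets of the form $\cl(A)$ is connected. Call
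$S\subseteq V$ \emph{Radon independent} if
$\cl(A)\cap\cl(B)=\emptyset$ for all disjoint $A,B\subseteq S$.

\begin{lem}\label{lemRadon}
A Radon independent set has at most $2h-1$ elements.
\end{lem}
\emph{Proof}: Suppose that $a_1,\dots,a_h,b_1,\dots,b_h$ are distinct
elements of such a set, and put $Q_{ij}=\cl(\{a_i,b_j\})$. Then
\begin{equation}\label{eqRook}
Q_{ij}\cap Q_{kl}=\emptyset\qquad\mbox{if }i\neq k\mbox{ and }j\neq l .
\end{equation}
Let $A_i$ be the set of vertices lying in at least two of
$Q_{i1},\dots,Q_{ih}$. It is a union of connected sets containing
$a_i$, so it is connected. Likewise the set $B_j$ of vertices lying in
at least two of $Q_{1j},\dots,Q_{hj}$ is connected and contains $b_j$.

By (\ref{eqRook}), $A_i$ is disjoint from $Q_{kl}$ when $k\neq i$, and
$B_j$ is disjoint from $Q_{kl}$ when $l\neq j$. It follows that the
$2h$ sets $A_i,B_j$ are pairwise disjoint, and that $Q_{ij}$ meets
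only $A_i$ and $B_j$ among them. Again by (\ref{eqRook}), a vertex
outside these $2h$ sets lies in at most one $Q_{ij}$.

In each $Q_{ij}$ choose a shortest path from $A_i$ to $B_j$. The
interiors of these paths are disjoint from each other and from all the
sets $A_k,B_l$. So $K_{h,h}$ is a minor of $G$. Contracting $h-1$
disjoint edges of $K_{h,h}$ gives $K_{h+1}$, a contradiction.
$\square$

\medskip\noindent
\emph{Proof of Theorem \ref{thmMain}}: Let $w=\tw(G)$ and
$\ell=\log(2w+2)$. Fix a tree decomposition with tree $T$ and nonempty
bags $R_x$ of size at most $w+1$. For each node $x$ let
$$L_x=\{A^+\cup B^-:\ A,B\subseteq R_x,\
\cl(A)\cap\cl(B)=\emptyset\}.$$
This is a symmetric subcomplex of $\Diamond_{R_x}$, and every set it
shatters is Radon independent. By Lemma \ref{lemRadon} and Proposition
\ref{propLocal},
\begin{equation}\label{eqBag}
\hgt(|L_x|)\leq9(2h-1)\ell^3 .
\end{equation}
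We will deduce a bound on the height of the space $|D|$ of Section
\ref{secDisjoint}.

For $A\subseteq V$ let $\Pi(A)$ be the simplex of probability vectors
on $V$ supported on $A$. Regard $T$ as a topological tree, and define
a subspace of $T\times\Pi(V)$ by
$$Y=\bigcup_{x}\ \{x\}\times\Pi(R_x)\ \cup
\bigcup_{xy\in E(T)}[x,y]\times\Pi(R_x\cap R_y).$$
For a flat $F$ put $Y_F=Y\cap(T\times\Pi(F))$.

We check that $Y_F$ is contractible. The nodes whose bags contain a
vertex $v$ span a subtree $T_v$, and the subtrees of adjacent vertices
intersect. As $F$ is connected, $T_F=\bigcup_{v\in F}T_v$ is a
subtree. The space $Y_F$ consists of a nonempty simplex over each node
of $T_F$, and of a prism over each edge of $T_F$. The prism joins the
two simplices along a common nonempty face. Retracting the leaves of
$T_F$ one at a time deforms $Y_F$ to a single simplex.

By Lemma \ref{lemCarrier} there is a map $\phi:|P|\to Y$ with
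$\phi(|P_{\leq F}|)\subseteq Y_F$. If $A\subseteq F$ then
$\cl(A)\subseteq F$. So $\phi\times\phi$ maps $|D|$ equivariantly into
the free $\Z_2$-space
$$X=\{((t,p),(t',p'))\in Y\times Y:\
\cl(\supp p)\cap\cl(\supp p')=\emptyset\}.$$
By Theorem \ref{thmHeight} and (H1), $\hgt(X)\geq d$.

Now we cover $X$ by invariant open sets. Let $U$ be the set where
$t\neq t'$. Embed $T$ in the plane. The direction of $t-t'$ is an
equivariant map $U\to S^1$, so $\hgt(U)\leq1$.

For a node $x$, let $U_x$ be the set where both $t$ and $t'$ lie in
the open star of $x$ in $T$. On $U_x$ both $p$ and $p'$ are supported
on $R_x$. Place the weights $p/2$ on the positive vertices of
$\Diamond_{R_x}$ and the weights $p'/2$ on the negative ones. This
defines an equivariant map $U_x\to|L_x|$, so the bound (\ref{eqBag})
holds for $U_x$.

The sets $U$ and $U_x$ cover $X$. Color the nodes of $T$ properly with
two colors. Nodes of the same color have disjoint open stars, so their
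sets $U_x$ are disjoint. By (H3),
$$d+1\leq\hgt(X)+1\leq2+2\big(9(2h-1)\ell^3+1\big).$$
Since $\ell\geq1$, this gives
$d\leq36h\ell^3-18\ell^3+3\leq36h\ell^3$. $\square$

\medskip
For the corollary we use an observation from \cite{HKL}. Let $d\geq0$,
and suppose that $\tilde H_d(N(\mathcal F))\neq0$ while no proper
subfamily has this property. For any $F\in\mathcal F$, the
Mayer--Vietoris sequence shows that the link of $F$ in the nerve has
$\tilde H_{d-1}\neq0$. This link is the nerve of the nonempty
intersections of $F$ with the other members, which form a connected
cover in $G[F]$. We call this \emph{descending} to $F$.

\medskip\noindent
\emph{Proof of Corollary \ref{corMain}}: For (a) we may assume $d>j$.
Pass to a minimal subfamily and descend to a member, $j$ times in
succession. We reach an intersection $F$ of $j$ members of
$\mathcal F$ with $\gamma(G[F])\geq d-j$. Apply Theorem \ref{thmMain}
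to $G[F]$.

For (b), the polynomial grid theorem \cite{CC} shows that a graph
which excludes a planar graph on $p$ vertices as a minor has treewidth
$p^{O(1)}$. Apply Theorem \ref{thmMain}, and note that $h(G)<p$.
$\square$

\section{Homological dimension versus complete minors}\label{secVersus}
We close with one more class where Conjecture \ref{conjHKL} holds
exactly, and with the limits of the two theorems.

\begin{itemize}
\item The argument of \cite{HKL} for complete multipartite graphs
extends to a general inequality. Let $\omega$ denote the clique
number.

\begin{prop}\label{propDense}
If $G$ is connected and has $n$ vertices, then
$2(\gamma(G)+2)\leq n+\omega(G)$.
\end{prop}
\emph{Proof}: We show by induction on $d\geq-1$ that
$\tilde H_d(N(\mathcal F))\neq0$ implies $2(d+2)\leq n+\omega(G)$. The
case $d=-1$ is clear. For $d\geq0$ take $\mathcal F$ minimal. If some
member has at most $n-2$ vertices, descend to it and use induction.
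Otherwise every member misses exactly one vertex, since the nerve is
not a cone. Every vertex is missed by some member, since the nerve is
not a simplex. So the nerve has the homology of an $(n-2)$-sphere, and
$n=d+2$. Every two-element vertex set is now a flat or the whole
vertex set. Hence $G$ is complete and the inequality holds. $\square$

Fox and Wei \cite{FW} showed that
$h(G)=\lfloor(n+\omega(G))/2\rfloor$ whenever the complement of $G$
has maximum degree $k$ and $n\geq\omega(G)+2k^2+2$. So all connected
graphs of this kind satisfy Conjecture \ref{conjHKL}.

\item Theorem \ref{thmSigma} alone cannot give the conjecture. Let $G$
be the complement of a perfect matching on $n\geq4$ vertices. Its
Colin de Verdi\`ere number is at least $n-3$ \cite{KLV}, and hence so
is $\sigma(G)$ \cite{KT}. But $h(G)\leq\gamma(G)+2\leq3n/4$ by
Proposition \ref{propDense}.

\item In the proof of Theorem \ref{thmMain} the excluded minor is used
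only through Lemma \ref{lemRadon}, one bag at a time. Graphs of very
large treewidth seem to need a further idea.

\begin{prob}
Is there a constant $C$ such that
$\gamma(G)\leq C\,h(G)\log^C(2h(G))$ for every graph $G$?
\end{prob}
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AM} A. Adem and R. J. Milgram, \emph{Cohomology of Finite
Groups}, 2nd ed., Springer, 2004.

\bibitem{AHHM} N. Alon, S. Hanneke, R. Holzman and S. Moran, A theory
of PAC learnability of partial concept classes, \emph{Proc. 62nd IEEE
Symposium on Foundations of Computer Science} (2021), 658--671.

\bibitem{Bj} A. Bj\"orner, Topological methods, in \emph{Handbook of
Combinatorics}, Elsevier, 1995, 1819--1872.

\bibitem{CC} C. Chekuri and J. Chuzhoy, Polynomial bounds for the
grid-minor theorem, \emph{J. ACM} 63 (2016), Article 40.

\bibitem{DM} P. Duchet and H. Meyniel, Ensemble convexes dans les
graphes I: Th\'eor\`emes de Helly et de Radon pour graphes et
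surfaces, \emph{European J. Combin.} 4 (1983), 127--132.

\bibitem{FW} J. Fox and F. Wei, On the number of cliques in graphs
with a forbidden minor, \emph{J. Combin. Theory Ser. B} 126 (2017),
175--197.

\bibitem{FHMNV} F. Frick, K. Hosseini, E. Myzelev, A. Narnapatti and
A. Vasileuski, Superpolynomial lower bounds for vertex numbers of real
projective space triangulations via a topological Kruskal--Katona
theorem, preprint, 2026 (cited from memory).

\bibitem{HKL} A. F. Holmsen, M. Kim and S. Lee, Nerves, minors, and
piercing numbers, \emph{Trans. Amer. Math. Soc.} 371 (2019),
8755--8779; arXiv:1706.05181.

\bibitem{HP} H. van der Holst and R. Pendavingh, On a graph property
generalizing planarity and flatness, \emph{Combinatorica} 29 (2009),
337--361.

\bibitem{KT} V. Kalu\v{z}a and M. Tancer, Even maps, the Colin de
Verdi\`ere number and representations of graphs, \emph{Combinatorica}
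42 (2022), 1317--1345.

\bibitem{KLV} A. Kotlov, L. Lov\'asz and S. Vempala, The Colin de
Verdi\`ere number and sphere representations of a graph,
\emph{Combinatorica} 17 (1997), 483--521.

\bibitem{Mi} J. Milnor, \emph{Morse Theory}, Princeton University
Press, 1963.

\bibitem{SE} N. E. Steenrod and D. B. A. Epstein, \emph{Cohomology
Operations}, Princeton University Press, 1962.

\bibitem{Wu} W.-T. Wu, \emph{A Theory of Imbedding, Immersion, and
Isotopy of Polytopes in a Euclidean Space}, Science Press, Peking,
1965.
\end{thebibliography}
\end{document}
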